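\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\samp}{{\mathcal{X}}}

\begin{document}
\title{The $f$-divergence bound for the minimax risk from two
supporting lines, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $f$-divergence extension of Fano's inequality, due to Gushchin and
to Guntuboyina, is proved by bounding $f$ from below by one straight
line where a test is right and by another where it is wrong. The proof
covers every prior, every test and every convex $f$. It does not call
on Jensen's inequality, data processing or convex duality. Short
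self-contained proofs are also given for two results that Guntuboyina
derived from this inequality: minimax lower bounds in terms of global
entropy, and a lower bound for estimating a convex body from its
support function.
\end{abstract}

\section{Introduction}\label{intro}
\IEEEPARstart{S}{uppose} that a parameter $\theta\in\Theta$ is to be
estimated from an observation $X$ with distribution $P_\theta$ on a
space $\samp$. Let $\rho$ be a metric on a set containing $\Theta$, in
which estimators take their values, and let
$\ell:[0,\infty)\to[0,\infty)$ be nondecreasing. We are interested in
lower bounds for the minimax risk
\begin{equation*}
R:=\inf_{\hat\theta}\sup_{\theta\in\Theta}
\E_\theta\,\ell\bigl(\rho(\theta,\hat\theta(X))\bigr).
\end{equation*}

Such bounds usually come from testing problems. Let $F\subseteq\Theta$
be finite and let $w$ be a prior on $F$. A \emph{test} is a measurable
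map $T:\samp\to F$, and its average error is
\begin{equation}\label{err}
e:=\sum_{\theta\in F}w_\theta P_\theta\{T\neq\theta\}.
\end{equation}
The smallest value of $e$ is the Bayes risk $\bar r_w$, written
$\bar r$ when $w$ is uniform. If the $P_\theta$, $\theta\in F$, have
densities $p_\theta$ with respect to $\mu$, then
$1-e=\int w_{T(x)}p_{T(x)}(x)\,d\mu(x)$. Hence $\bar r_w$ is attained by
the \emph{Bayes test} $T(x)=\arg\max_\theta w_\theta p_\theta(x)$, with
ties broken in a fixed order. When the points of $F$ are at mutual
distance at least $\eta$, we have
\begin{equation}\label{red}
R\geq\ell(\eta/2)\,\bar r.
\end{equation}
Indeed, if $T$ is a point of $F$ nearest to $\hat\theta$, then
$T\neq\theta$ forces
$\eta\leq\rho(\theta,T)\leq2\rho(\theta,\hat\theta)$.

For a convex function $f:[0,\infty)\to\R$, put
\begin{equation*}
D_f(P\|Q):=\int f\left(\frac{dP}{dQ}\right)dQ
\end{equation*}
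when $P\ll Q$, and $D_f(P\|Q):=\infty$ otherwise. The main theorem of
Guntuboyina~\cite[Theorem II.1]{G11}, found earlier by
Gushchin~\cite{Gushchin}, bounds $\bar r_w$ in terms of these
$f$-divergences. It is restated as Theorem~\ref{main} below, and our
purpose is to simplify its proof.

We know of three earlier routes to it. The proof in~\cite{G11} applies
Jensen's inequality three times, once over $F$ and twice over $\samp$
under reweighted versions of $Q$. The shortest route, which goes back
to~\cite{Gushchin}, reduces the problem to two Bernoulli distributions
by the data processing inequality; see Chen, Guntuboyina and
Zhang~\cite{CGZ}, Gerchinovitz, M\'enard and Stoltz~\cite{GMS} and
Esposito~\cite{Esposito}. There the work is done by the quoted
inequality. That inequality is in turn derived from the conditional
form of Jensen's inequality or, as in Sayer and Williamson~\cite{SW},
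from Jensen's inequality for the perspective $(p,q)\mapsto qf(p/q)$.
Thirdly, the Bernoulli reduction can be obtained by restricting the
variational representation of $D_f$ to two-valued functions and
applying the Fenchel--Moreau theorem to a lower semicontinuous $f$.
This is done by Bruno, Vandenbroucque and
Esposito~\cite[Appendix B]{BVE}.

The proof in section~\ref{test} has a single inequality in it, namely
that $f$ lies above its supporting lines. Everything else is linearity
of the integral. No auxiliary probability measure, conditional
expectation or conjugate function is introduced, and no property of
$f$-divergences is assumed. The device itself is old: a supporting line
gives the textbook proof of Jensen's inequality (see Merhav~\cite{Merhav}
for other uses), and our two lines correspond to the two values
in~\cite{BVE}, which is the closest earlier argument. The gain is thus
in steps and prerequisites, and we claim no new principle.

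The remaining sections shorten the proofs of two results built on this
theorem in~\cite{G11}. In section~\ref{gent}, we shall obtain the global
entropy bounds by the pigeonhole principle. In section~\ref{supp}, we
shall obtain the lower bound for convex bodies without any estimate of
their metric entropy.

\section{Lower bounds for the risk of a test}\label{test}
Recall that a convex function $f:[0,\infty)\to\R$ has a supporting line
at each $c>0$, that is, an affine function $L\leq f$ with $L(c)=f(c)$.
Its slope can be any number between the slopes of the chords of $f$
that end at $c$ and the slopes of those that start at $c$.

\begin{theorem}[Gushchin, Guntuboyina]\label{main}
Let $f:[0,\infty)\to\R$ be convex, let $w$ be a prior on $F$ and let $Q$
be a probability measure on $\samp$. Let $T$ be a test with average
error $e$, and put
$W:=\int w_{T(x)}\,dQ(x)=\sum_\theta w_\theta Q\{T=\theta\}$. Then
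\begin{multline}\label{main.eq}
\sum_{\theta\in F}w_\theta D_f(P_\theta\|Q)\\
\geq Wf\left(\frac{1-e}{W}\right)+(1-W)f\left(\frac{e}{1-W}\right),
\end{multline}
where terms with coefficient zero are omitted. For the Bayes test this
holds with $e=\bar r_w$. In particular, with $N:=|F|$,
\begin{equation}\label{unif.eq}
\sum_{\theta\in F}D_f(P_\theta\|Q)\geq
f\bigl(N(1-\bar r)\bigr)+(N-1)f\left(\frac{N\bar r}{N-1}\right).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Only those $\theta$ with $w_\theta>0$ matter. We may assume that each
of them has a density $z_\theta=dP_\theta/dQ$, since otherwise the left
side of~\eqref{main.eq} is infinite. Let $A_\theta:=\{T=\theta\}$, and
let $L_1(t)=\alpha_1+\beta_1t$ and $L_0(t)=\alpha_0+\beta_0t$ be lines
below $f$. Bounding $f(z_\theta)$ by $L_1(z_\theta)$ on $A_\theta$ and
by $L_0(z_\theta)$ off $A_\theta$, we get
\begin{multline}\label{one}
D_f(P_\theta\|Q)\geq\alpha_1Q(A_\theta)+\beta_1P_\theta(A_\theta)\\
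+\alpha_0Q(A_\theta^c)+\beta_0P_\theta(A_\theta^c).
\end{multline}
The average of~\eqref{one} with weights $w_\theta$ is
\begin{multline}\label{lines}
\sum_{\theta\in F}w_\theta D_f(P_\theta\|Q)\\
\geq\alpha_1W+\beta_1(1-e)+\alpha_0(1-W)+\beta_0e.
\end{multline}
The right side equals $WL_1((1-e)/W)+(1-W)L_0(e/(1-W))$. Taking $L_1$
to support $f$ at $(1-e)/W$ and $L_0$ to support $f$ at $e/(1-W)$
gives~\eqref{main.eq}.

This choice is available when $e$ and $W$ lie in $(0,1)$. If $e=0$,
then $z_\theta=0$ $Q$-almost everywhere off $A_\theta$, so the constant
$L_0=f(0)$ can be used in~\eqref{one}. If $W=1$, then each $A_\theta^c$
is null for $Q$ and hence for $P_\theta$, so $e=0$ and the terms in
$L_0$ vanish. The cases $e=1$ and $W=0$ are symmetric. Finally, the
uniform prior has $W=1/N$, which gives~\eqref{unif.eq}.
\end{IEEEproof}

\begin{remark}
The theorem contains Jensen's inequality. To see this, let $Z\geq0$
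have mean $c\in(0,\infty)$ under $Q$, and let $P_1=P_2$ have density
$Z/c$. Then $\bar r=1/2$, and~\eqref{unif.eq} for the function
$t\mapsto f(ct)$ reads $\int f(Z)\,dQ\geq f(c)$. Every self-contained
proof of Theorem~\ref{main} must therefore prove this much. The one
above does so by the usual steps, with a second line as the only
addition.
\end{remark}

\begin{remark}
Continuity of $f$ at zero was not needed. The proof also applies, for
$0<W<1$, to the smaller divergence in which the part of $P_\theta$
singular to $Q$ is charged $f'(\infty):=\lim_{t\to\infty}f(t)/t$ per
unit mass. A line below $f$ has slope at most $f'(\infty)$,
so~\eqref{one} remains true.
\end{remark}

Inequality~\eqref{lines} is linear in $e$, and it holds for any two
lines below $f$. Explicit bounds for $\bar r$ can therefore be read off
from it, without inverting~\eqref{unif.eq} as is done
in~\cite[Corollary II.2]{G11}. In the two examples that follow, $w$ is
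uniform, $T$ is the Bayes test and
$J:=\sum_{\theta\in F}D_f(P_\theta\|Q)/N$. Both are valid for all
$N\geq1$.

\begin{example}[Kullback--Leibler divergence]
Let $f(t)=t\log t$, whose tangent at $c$ is $t\mapsto t(1+\log c)-c$.
With the tangents at $N/2$ and $1/2$ for $L_1$ and $L_0$, the right
side of~\eqref{lines} is $(1-\bar r)\log N-\log2+1/(2N)$. We have thus
obtained Fano's inequality
\begin{equation}\label{fano}
(1-\bar r)\log N\leq J+\log2.
\end{equation}
\end{example}

\begin{example}[Power divergences]
Let $f(t)=t^l-1$ with $l>1$; the chi-squared divergence is the case
$l=2$. Take for $L_1$ the tangent at $N(1-\bar r)$ and for $L_0$ the
constant $-1$. Then~\eqref{lines} becomes
\begin{equation}\label{power}
N^{l-1}(1-\bar r)^l\leq1+J.
\end{equation}
\end{example}

\section{Bounds from global entropy}\label{gent}
The next theorem contains~\cite[Theorem IV.1]{G11}, whose
Kullback--Leibler case is due to Yang and Barron~\cite{YB}. The proof
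in~\cite{G11} takes $Q$ to be a mixture over a covering set, and it
needs a separate bound~\cite[Theorem III.1]{G11} on divergences from
that mixture. We use a single element of the covering set instead. The
counting step is the one by which Yang and Barron~\cite[Lemma 3]{YB}
compare local and global entropy.

\begin{theorem}\label{global}
Suppose that $\Theta$ contains at least $N$ points at mutual distance
at least $\eta$, where $N\geq1$ is real. Suppose also that there are at
most $M$ probability measures $Q_\alpha$ such that
$\min_\alpha D_f(P_\theta\|Q_\alpha)\leq\epsilon^2$ for every
$\theta\in\Theta$. Then $R\geq\ell(\eta/2)(1-\star)$, where
\begin{equation}\label{gkl}
\star=\frac{\log2+\log M+\epsilon^2}{\log N}
\end{equation}
if $f(t)=t\log t$ and $N>1$, and
\begin{equation}\label{gpow}
\star=\left((1+\epsilon^2)\,\frac{M^{l-1}}{N^{l-1}}\right)^{1/l}
\end{equation}
if $f(t)=t^l-1$ with $l>1$.
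\end{theorem}

\begin{IEEEproof}
By the pigeonhole principle, there are an index $\alpha$ and a set $F$
of $k\geq N/M$ of the separated points such that
$D_f(P_\theta\|Q_\alpha)\leq\epsilon^2$ for all $\theta\in F$. We work
with this $F$ and with $Q=Q_\alpha$, so that $J\leq\epsilon^2$.
By~\eqref{red}, it is enough to show that $1-\bar r\leq\star$. In the
first case, \eqref{fano} gives
\begin{equation*}
(1-\bar r)(\log N-\log M)\leq\epsilon^2+\log2,
\end{equation*}
and $(1-\bar r)\log M\leq\log M$ because $M\geq1$. In the second case,
\eqref{power} gives $(N/M)^{l-1}(1-\bar r)^l\leq1+\epsilon^2$.
\end{IEEEproof}

The bound~\eqref{gpow} is slightly better than its counterpart
in~\cite{G11}, which has an extra summand $1/N$ when $l=2$ and an extra
summand $N^{1-l}$ under the root when $l\neq2$.

\section{Estimating a convex body from its support function}\label{supp}
Let $d\geq2$, and let $\K^d(\Gamma)$ be the class of convex bodies
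inside the ball of radius $\Gamma$ about the origin of $\R^d$. The
support function of $K$ is $h_K(u):=\max_{x\in K}\langle x,u\rangle$
for $u$ in the unit sphere $S^{d-1}$. For fixed unit vectors
$u_1,\dots,u_n$, we observe $Y_j=h_K(u_j)+\xi_j$, where the $\xi_j$ are
independent $N(0,\sigma^2)$ variables. The minimax risk is
\begin{equation*}
r_n(p,\Gamma):=\inf_{\hat h}\sup_{K\in\K^d(\Gamma)}
\E_K\|\hat h-h_K\|_p,
\end{equation*}
the norm being that of $L^p(S^{d-1})$.

In~\cite[Theorem V.1]{G11}, this risk is bounded from below by
combining the chi-squared entropy bound, Bronshtein's covering
theorem~\cite{Bronshtein} and a new $L^p$ packing theorem that rests on
the Varshamov--Gilbert lemma. None of these is needed. We follow
Assouad's method~\cite{Assouad}, which Guntuboyina~\cite{G12} later
used for the empirical $L^2$ loss with evenly spread directions. The
bodies in~\cite{Bronshtein,G11,G12} are balls with caps cut off. We use
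their polars, whose support functions can be written down at once.

\begin{theorem}\label{convex}
For every $p\in[1,\infty]$, there is a constant $c=c(d,p)>0$ such that,
for all $n$ and all $u_1,\dots,u_n$,
\begin{equation*}
r_n(p,\Gamma)\geq c\min\left\{\Gamma,\;
\sigma^{\frac4{d+3}}\,\Gamma^{\frac{d-1}{d+3}}\,n^{-\frac2{d+3}}\right\}.
\end{equation*}
\end{theorem}

The second entry of the minimum decreases with $n$. The first can
therefore be dropped at the price of a factor that does not depend on
$n$, and this yields the statement in~\cite{G11}.

\begin{IEEEproof}
By H\"older's inequality we may take $p=1$. Both sides are homogeneous
of degree one in $(\sigma,\Gamma)$, so we may take $\Gamma=2$. Below,
$c_1$ and $c_2$ are positive constants depending only on $d$. We use
the fact that a cap of $S^{d-1}$ of Euclidean radius $\delta\leq3$ has
area between two such constants times $\delta^{d-1}$.

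Fix $\epsilon\in(0,1]$, and let $x_1,\dots,x_m$ be a maximal set of
unit vectors at mutual distance at least $2\sqrt{2\epsilon}$. The caps
of this radius about the $x_i$ cover the sphere, so
$m\geq c_1\epsilon^{-(d-1)/2}$. For $u\in S^{d-1}$, define
\begin{align*}
\phi_i(u)&:=\bigl((1+\epsilon)\langle x_i,u\rangle-1\bigr)_+\\
&\phantom{:}=\bigl(\epsilon-(1+\epsilon)|u-x_i|^2/2\bigr)_+.
\end{align*}
Then $0\leq\phi_i\leq\epsilon$, and the sets $S_i:=\{\phi_i>0\}$ are
disjoint because $|u-x_i|<\sqrt{2\epsilon}$ on $S_i$. Also
$\phi_i(u)\geq\epsilon/2$ when $|u-x_i|^2\leq\epsilon/2$. Hence
$v:=\int\phi_i$, which is the same for all $i$, is at least
$c_2\epsilon^{(d+1)/2}$.

For $\tau\in\{0,1\}^m$, the convex hull of the unit ball and the points
$(1+\epsilon)x_i$ with $\tau_i=1$ belongs to $\K^d(2)$. Its support
function is
\begin{equation*}
h_\tau=1+\max_i\tau_i\phi_i=1+\sum_i\tau_i\phi_i.
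\end{equation*}
Let $P_\tau$ be the corresponding distribution of the data. Given an
estimator $\hat h$, let $T_i$ be a value of $t\in\{0,1\}$ that minimizes
$\int_{S_i}|\hat h-1-t\phi_i|$. If $T_i\neq\tau_i$, then
$\int_{S_i}|\hat h-h_\tau|\geq v/2$ by the triangle inequality, and so
\begin{equation}\label{ass}
\E_\tau\|\hat h-h_\tau\|_1\geq\frac v2\sum_iP_\tau\{T_i\neq\tau_i\}.
\end{equation}

Suppose that $\tau$ and $\tau'$ differ only in coordinate $i$. Then
$P_\tau$ and $P_{\tau'}$ are normal with covariance $\sigma^2I_n$, and
their means are at distance $\Delta_i:=(\sum_j\phi_i(u_j)^2)^{1/2}$.
Their total variation distance is the probability that a standard
normal variable has modulus at most $\Delta_i/(2\sigma)$, which is at
most $\Delta_i/(2\sigma)$. Consequently
\begin{equation*}
P_\tau\{T_i\neq\tau_i\}+P_{\tau'}\{T_i\neq\tau_i'\}
\geq1-\frac{\Delta_i}{2\sigma}.
\end{equation*}
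Each $u_j$ lies in at most one $S_i$, so
$\sum_i\Delta_i^2\leq n\epsilon^2$ and hence
$\sum_i\Delta_i\leq\epsilon\sqrt{mn}$. Averaging~\eqref{ass} over
$\tau$, we get
\begin{equation*}
r_n(1,2)\geq\frac v4\sum_i\left(1-\frac{\Delta_i}{2\sigma}\right)
\geq\frac{mv}4\left(1-\frac{\epsilon}{2\sigma}\sqrt{\frac nm}\right).
\end{equation*}
Now take $\epsilon:=\min\{1,(c_1\sigma^2/n)^{2/(d+3)}\}$. Then
$n\epsilon^2\leq c_1\sigma^2\epsilon^{-(d-1)/2}\leq\sigma^2m$, and
therefore $r_n(1,2)\geq mv/8\geq c_1c_2\epsilon/8$.
\end{IEEEproof}

\section{Conclusion}
The inequality of Gushchin and Guntuboyina follows from placing two
lines under the graph of $f$ and integrating. Other choices of the two
lines give its explicit consequences, including Fano's inequality. The
global entropy bounds then require only a pigeonhole step, and the
lower bound for convex bodies can be proved with no entropy bounds at
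all.

\end{document}
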